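\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm,xspace,enumitem,hyperref}
\setlist[itemize]{leftmargin=*}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\triangles}{\textsc{Triangles}\xspace}
\newcommand{\udisj}{\textsc{Udisj}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\poly}{poly}

\title{Elementary Bounds for Counting Triangles\\ in Annotated Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thaler showed that a streaming verifier can check the exact number of triangles in a dynamic
$n$-node graph using $O(n\log n)$ bits of space and an $O(n\log n)$-bit proof from an untrusted
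prover. His theorem also states that the product of these two costs must be $\Omega(n^2)$, even if
the prover sees the future and the graph has at most one triangle. The known proof uses low-degree
extensions and sum-check for the upper bound, and Razborov's corruption lemma for the lower bound.

We prove the whole theorem without these tools. For the upper bound, the prover and the verifier
run the same three-line program, one symbolically and the other at a random point, and the answer
is a coefficient of its output. For the lower bound, we restrict a protocol to a random sample of
coordinates on which it makes no errors, and then count. Each proof takes about a page.
\end{abstract}

\section{Introduction}

In the annotated data streaming model of Chakrabarti et al.~\cite{CCMT14}, a \emph{verifier} with
little memory makes one pass over a large input. An untrusted \emph{prover} supplies the answer to
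a question about that input, together with a proof. Such a protocol is called a \emph{scheme}. Its
\emph{help cost} is the length of the proof, and its \emph{space cost} is the verifier's memory.

\paragraph{Graph Streams.}
Without a prover, counting the triangles of a streamed $n$-node graph exactly takes $\Omega(n^2)$
space. Answering a question of Cormode, Thaler~\cite{Tha14} gave a \emph{semi-streaming} scheme for
this problem (\triangles), meaning one in which both costs are nearly linear in $n$. This paper
gives a simpler proof of his main theorem, including the lower bound that he imports from earlier
work.

\subsection{Summary of Contributions and Techniques}

\begin{theorem}[{\cite[Theorem 3.1]{Tha14}}]\label{thm:main}
Suppose that all edge multiplicities are at most a known bound $B\le\poly(n)$.
\begin{enumerate}[label=(\alph*)]
\item \triangles has an online scheme with help cost and space cost $O(n\log n)$.
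\item If an online or prescient scheme for \triangles has help cost $h\ge1$ and space cost $c\ge1$,
then $hc=\Omega(n^2)$, and so $h+c=\Omega(n)$. This holds even when $B=1$ and the graph is promised
to contain at most one triangle.
\end{enumerate}
\end{theorem}

Table~\ref{tab:compare} compares the two proofs. Ours assumes only Bertrand's postulate, the bound
on the number of roots of a polynomial, and the inequalities of Jensen and Hoeffding.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.3cm}|p{6cm}|}
\hline
 & Earlier proof & This paper\\
\hline
Part (a) & Bivariate low-degree extensions, their maintenance in the Lagrange basis, and sum-check
\cite{Tha14,CGT20} & One coefficient of a sum of products of polynomials\\
\hline
Part (b) & Reduction \cite{CCMT14} to a two-way Merlin--Arthur bound \cite{Kla03}, which rests on
the corruption lemma \cite{Raz92} & The same reduction, a one-paragraph induction \cite{KW15}, and a
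count over random samples\\
\hline
\end{tabular}
\caption{What is needed to prove Theorem~\ref{thm:main} from scratch.}
\label{tab:compare}
\end{table}

\paragraph{The Scheme.}
As in \cite{Tha14}, we add up the changes in the triangle count, each of which is an inner product
of two adjacency rows. We store each row as the coefficients of a polynomial, once forwards and once
backwards. The inner product is then the middle coefficient of a product, so nothing has to be
interpolated.

\paragraph{The Lower Bound.}
Most of the length of the earlier proof lies behind the citation for part~(b), and this is our main
saving. For online schemes, a reduction from \textsc{Index} is enough \cite{CCMT14}. A prescient
prover, however, can announce the index in advance. One therefore reduces from unique disjointness,
and needs the corruption lemma to handle rectangles that contain errors.

We remove the errors instead. A streaming verifier yields a \emph{one-way} protocol, so after
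receiving one message from Alice, Bob can try all $2^k$ subsets of a $k$-element sample as his
input. Repeating the protocol $O(k)$ times makes it likely that none of these trials errs. A short
lemma of Kaibel and Weltge about error-free rectangles then shows that Alice's message says
something about her set on the sample. Since she does not know the sample, the message must be long.

\subsection{Other Related Work}

Later schemes for \triangles \cite{CG19,CGT20} trade help against space, and also use low-degree
extensions. G\"o\"os and Watson \cite{GW16} prove, by information complexity, a lower bound for
disjointness that also implies Klauck's.

Several of our ingredients are borrowed. Summing the changes in the triangle count is Thaler's idea.
Checking a prover's polynomial at a secret point goes back to \cite{LFKN92}, and in this setting to
\cite{AW09,CCMT14}. Reading inner products off a polynomial product is classical \cite{FP74}. The
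graph in Corollary~\ref{cor:lb} is a padded version of the one in \cite{CCMT14}. Amplifying a
protocol and then fixing one proof is the first step of \cite{Kla03}. Lemma~\ref{lem:kw} and its
proof are from \cite{KW15}. Running many independent tests on one input is the moment argument of
\cite{IK10}, known in lower bounds against advice as the multi-instance technique \cite{CGLQ20}. To
our knowledge, the sampling argument that derives Theorem~\ref{thm:udisj} from Lemma~\ref{lem:kw}
is new.

\section{Models of Streaming Computation}\label{sec:model}

A graph stream on the nodes $[n]$ is a sequence of updates $(u,v,\Delta)$ with
$\Delta\in\mathbb Z$. Each update adds $\Delta$ to the multiplicity $A_{uv}=A_{vu}$, which is
initially $0$. Loops lie in no triangle and are skipped, so $A_{uu}=0$ throughout. The final
multiplicities lie in $\{0,\dots,B\}$, and the intermediate ones are arbitrary. \triangles asks for
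the final value of
\[
T=\sum_{u<v<z}A_{uv}A_{vz}A_{zu}.
\]

\paragraph{Online and Prescient Schemes.}
The prover inserts an \emph{annotation} into the stream. The verifier reads the result once, using
random coins hidden from the prover, and outputs a number or rejects. We require two properties on
every valid stream.
\begin{itemize}
\item \emph{Completeness:} given the honest annotation, the verifier outputs $T$ with probability at
least $2/3$.
\item \emph{Soundness:} given any annotation, the verifier outputs a wrong number with probability
at most $1/3$.
\end{itemize}
In an \emph{online} scheme, each piece of the honest annotation depends only on the updates before
it. In a \emph{prescient} scheme, it may depend on the whole stream.

The space cost is the number of bits in the verifier's memory. The help cost is $h$ if, for each
stream length, the honest annotations are described by $h$-bit strings. The description includes
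where the pieces are placed, unless this is fixed in advance. This convention is implicit in the
reductions of \cite{CCMT14,Tha14}, and the last remark of Section~\ref{sec:lb} shows that it is
necessary.

\section{Upper Bound}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(a)}]
Fix a prime $p$ with $6(Bn)^3<p\le12(Bn)^3$. The final count satisfies $0\le T<p$, so it suffices to
compute it in $\F_p$. Consider the following program, with a parameter $X$. Its variables are $P$
and $f_u,g_u$ for $u\in[n]$, all initially $0$. On the update $(u,v,\Delta)$ it performs, in order,
\begin{align*}
P&\gets P+\Delta f_u\,g_v,\\
f_u&\gets f_u+\Delta X^{v}, & g_u&\gets g_u+\Delta X^{n-v},\\
f_v&\gets f_v+\Delta X^{u}, & g_v&\gets g_v+\Delta X^{n-u}.
\end{align*}

\step{Prover's computation.}
The prover runs the program in $\F_p[X]$. After the stream ends, he sends the $2n$ coefficients of a
polynomial $Q$ of degree less than $2n$, which he claims is $P$.

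\step{Verifier's computation.}
The verifier runs the program in $\F_p$, with $X$ set to a secret uniformly random $r\in\F_p$, and
so obtains $P(r)$. If $Q(r)=P(r)$, she outputs the coefficient of $X^n$ in $Q$. Otherwise, or if the
annotation is malformed, she rejects. Both costs are $O(n)$ field elements, that is, $O(n\log n)$
bits.

\step{Completeness.}
At all times $f_u=\sum_z A_{uz}X^z$ and $g_v=\sum_z A_{vz}X^{n-z}$. Thus $f_ug_v$ has degree less
than $2n$, and its coefficient of $X^n$ is $\sum_z A_{uz}A_{vz}$. The update $(u,v,\Delta)$ changes
$T$ by exactly $\Delta$ times this sum. Hence $P$ has degree less than $2n$, and its coefficient of
$X^n$ is always $T \bmod p$.

\step{Soundness.}
If $Q\neq P$, then $Q-P$ has fewer than $2n$ roots. So the verifier accepts with probability less
than $2n/p<1/(3n^2)$.
\end{proof}

\begin{itemize}
\item \textbf{Verifier Time.} The verifier can tabulate $r^0,\dots,r^n$ with $O(n)$ multiplications.
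Each update then takes $O(1)$ field operations, and checking the proof takes $O(n)$. She never
divides.
\end{itemize}

\section{Lower Bound}\label{sec:lb}

\subsection{Merlin--Arthur Communication}

In the unique disjointness problem $\udisj_N$, Alice holds $x\subseteq[N]$ and Bob holds
$y\subseteq[N]$. A \emph{one-way Merlin--Arthur protocol} with costs $(h,c)$ runs as follows. Merlin,
who knows $x$ and $y$, shows a string $w\in\{0,1\}^h$ to both players. The players then toss shared
coins, Alice sends Bob $c$ bits, and Bob accepts or rejects.
\begin{itemize}
\item If $x\cap y=\emptyset$, some $w$ makes Bob accept with probability at least $2/3$. We call such
a $w$ \emph{honest}.
\item If $|x\cap y|=1$, every $w$ makes Bob accept with probability at most $1/3$.
\end{itemize}
On other inputs Bob may behave arbitrarily. Note that Alice sees $w$, which is what makes this model
cover prescient schemes.

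\subsection{The Lower Bound}

\begin{lemma}[Kaibel and Weltge \cite{KW15}]\label{lem:kw}
Let $\cA,\cB$ be families of subsets of $[k]$ such that $|a\cap b|\ne1$ for all $a\in\cA$ and
$b\in\cB$. Then the number $d(\cA,\cB)$ of disjoint pairs in $\cA\times\cB$ is at most $2^k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\cA_0=\{a\in\cA:k\notin a\}$ and
$\cA_1=\{a\setminus\{k\}:k\in a\in\cA\}$, and define $\cB_0,\cB_1$ in the same way. We claim that
\[
d(\cA,\cB)=d(\cA_0,\cB_0)+d(\cA_1,\cB_0)+d(\cA_0,\cB_1)
\le d(\cA_0\cup\cA_1,\cB_0)+d(\cA_0,\cB_0\cup\cB_1).
\]
Indeed, no disjoint pair $(a,b)$ lies in both $\cA_1\times\cB_0$ and $\cA_0\times\cB_1$, since
$a\cup\{k\}$ and $b\cup\{k\}$ would share exactly one element. So a pair in $\cA_0\times\cB_0$ is
counted at most twice in the middle, and it is counted twice on the right. Any other pair is counted
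at most once in the middle, and if so it is also counted on the right. Both pairs of families on the
right satisfy the hypothesis on $[k-1]$, so each term there is at most $2^{k-1}$.
\end{proof}

\begin{theorem}\label{thm:udisj}
Every one-way Merlin--Arthur protocol for $\udisj_N$ with costs $(h,c)$ satisfies
\[
N<32(h+1)(144c+1).
\]
\end{theorem}

\begin{proof}
Put $k=8(h+1)$. Run the protocol $18k$ times with the same $w$ and independent coins, and let Bob
take the majority. Alice's message $\mu(x)$ now has $18kc$ bits. By Hoeffding's inequality, the
completeness and soundness errors are at most $e^{-k}\le2^{-k-1}$.

\step{Tests.}
A \emph{test} is a pair $(s,b)$, where $s\colon[k]\to[N]$ is any map and $b\subseteq[k]$. Given $w$
and the coins, define for each message $\mu$ and each map $s$
\[
\cB=\{b'\subseteq[k]:\text{Bob, holding $s(b')$, accepts $\mu$}\},\qquad
\cA=\{a\subseteq[k]:|a\cap b'|\ne1\text{ for all }b'\in\cB\}.
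\]
Let $R(\mu,s)$ be the set of disjoint pairs in $\cA\times\cB$. By Lemma~\ref{lem:kw},
$|R(\mu,s)|\le2^k$. We say that $x$ \emph{passes} the test $(s,b)$ if
\[
(s^{-1}(x),\,b)\in R(\mu(x),s).
\]
From now on, $x$, $s$ and $b$ are uniformly random and independent.

\step{Passing one test is fairly likely.}
Write $a=s^{-1}(x)$. Given $x$, each element of $[k]$ lies in $a\cap b$ independently with
probability $|x|/(2N)$. By Jensen's inequality,
\[
\Pr[a\cap b=\emptyset]=\E_x\Bigl(1-\frac{|x|}{2N}\Bigr)^k\ge(3/4)^k.
\]
Fix $x,s,b$ with $a\cap b=\emptyset$, and choose $w$ and the coins at random. For every
$b'\subseteq[k]$ we have $x\cap s(b')=s(a\cap b')$. So $x$ is disjoint from $s(b)$, and it meets
$s(b')$ in exactly one element whenever $|a\cap b'|=1$.

With probability at least $2^{-h}$, the string $w$ is honest for $(x,s(b))$. Given this, a union
bound over at most $2^k$ sets shows that, with probability at least $1/2$, Bob accepts on $s(b)$ and
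rejects on every $s(b')$ with $|a\cap b'|=1$. Then $b\in\cB$ and $a\in\cA$, so $x$ passes. By
averaging, we can fix $w$ and the coins so that
\begin{equation}\label{eq:one}
\alpha:=\Pr_{x,s,b}[x\text{ passes }(s,b)]\ \ge\ 2^{-h-1}(3/4)^k=2^{-k/8}(3/4)^k.
\end{equation}

\step{Passing many tests is unlikely.}
Let $q=\lfloor N/(4k)\rfloor$, and draw one set $x$ and $q$ independent tests $(s_i,b_i)$. By
Jensen's inequality, $x$ passes all of them with probability at least $\alpha^q$.

For an upper bound, fix a string $\mu$ and the maps $s_1,\dots,s_q$, and let $D$ be the number of
distinct points among their $kq$ values. Consider the event
\begin{equation}\label{eq:event}
(s_i^{-1}(x),\,b_i)\in R(\mu,s_i)\quad\text{for all }i\le q.
\end{equation}
It allows at most $2^{kq}$ values for the list of these $q$ pairs. Each value has probability at most
$2^{-kq-D}$, because it prescribes all $kq$ bits of $b_1,\dots,b_q$ and $D$ bits of $x$. So
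\eqref{eq:event} has probability at most $2^{-D}$.

Now draw the $kq\le N/4$ points one at a time. Whatever came before, each is new with probability at
least $3/4$, so
$\E\,2^{-D}\le(\frac34\cdot\frac12+\frac14)^{kq}=(5/8)^{kq}$.
If $x$ passes every test, then \eqref{eq:event} holds for one of the $2^{18kc}$ strings $\mu$.
Therefore
\begin{equation}\label{eq:many}
\alpha^q\le2^{18kc}\,(5/8)^{kq}.
\end{equation}

\step{Conclusion.}
Combining \eqref{eq:one} with \eqref{eq:many} and taking $k$th roots gives
$(2^{-1/8}\cdot6/5)^q\le2^{18c}$. Since $6/5>2^{1/4}$, we get $q\le144c$. Finally,
$N<4k(q+1)\le32(h+1)(144c+1)$.
\end{proof}

\begin{corollary}\label{cor:lb}
Theorem~\ref{thm:main}(b) holds, even for streams without deletions.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor n/5\rfloor$ and $N=\ell^2$, and identify $[N]$ with $[\ell]\times[\ell]$. Use the
nodes $u_i,v_i,z_i,z'_i,z''_i$ for $i\in[\ell]$. Alice's part of the stream inserts all the edges
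$u_iv_i$. Then, for each $(i,j)$, it inserts $u_iz_j$ if $(i,j)\in x$, and $u_iz'_j$ otherwise. Bob's
part inserts, for each $(i,j)$, the edge $v_iz_j$ if $(i,j)\in y$, and $v_iz''_j$ otherwise. The
primed nodes only serve to give both parts a fixed length.

No edge is inserted twice, and the graph is bipartite once the edges $u_iv_i$ are removed. So every
triangle consists of some $u_i$, $v_i$ and a common neighbour, which must be a node $z_j$ with
$(i,j)\in x\cap y$. Thus $T=|x\cap y|$.

Given a scheme with costs $(h,c)$, let Merlin's string describe the annotation. Alice runs the
verifier on her part of the annotated stream and sends its memory to Bob. Bob finishes the run and
accepts if the output is $0$. This is a protocol for $\udisj_N$ with costs $(h,c)$, and it relies on
the scheme only when $T\le1$. By Theorem~\ref{thm:udisj}, $hc=\Omega(n^2)$, and hence
$h+c\ge2\sqrt{hc}=\Omega(n)$.
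\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We add two remarks.

\begin{itemize}
\item \textbf{One-Way Communication.} The one-way restriction is what makes $\mu(x)$ independent of
the test. We do not reprove Klauck's bound for two-way protocols, which Theorem~\ref{thm:main} does
not need.

\item \textbf{Placement of the Annotation.} If the prover could position his bits free of charge,
then $h$ bits in the streams above would take $O(h\log n)$ bits to describe, and our proof would give
$hc=\Omega(n^2/\log n)$. Some loss would be unavoidable. Under the promise it suffices to find
$T\bmod2$, so let $t=\lfloor\log_2 n/(10\log_2\log_2 n)\rfloor$ and work in a field of characteristic
$2$ and order between $6t$ and $12t$. Split the rows of $A$ into blocks of $t$ entries, keep $f_u$
and $g_u$ for each block, and add $\Delta f_ug_v$ to $P$ for every block. The space is
$O(n^2(\log t)/t)=o(n^2)$, and $P$ now takes at most $\log_2 n$ bits for large $n$. A prescient
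prover can convey it by the position of a single bit among the first $n$ updates. (Shorter streams
can be stored modulo $2$.)
\end{itemize}

\section{Open Questions}

\begin{itemize}
\item Can Lemma~\ref{lem:kw} give an equally short proof of the Merlin--Arthur lower bound for
two-way protocols?
\item Our verifier, like Thaler's, depends on the order of the updates. As he asked in \cite{Tha14},
is this necessary in a semi-streaming scheme for \triangles?
\end{itemize}

\end{document}
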